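# Low-complexity method for hybrid MPC with global guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model predictive control of piecewise affine systems requires minimizing a strictly convex quadratic over the intersection of an affine space $\{Az=b\}$ with a finite union of polyhedra. Frick, Georghiou, Jerez, Domahidi and Morari proposed a splitting method for this problem. Under three assumptions, they showed that it converges when started near almost any of its fixed points. We describe its behavior near every local minimum without those assumptions. It converges linearly if the minimum is a regular KKT point, and otherwise its asymptotic error has order exactly $1/\xi$, where $\xi$ is the proximal scaling. We then decouple two step sizes that the method ties together, at no extra cost per iteration. For bounded feasible sets, almost every $b$ and all large $\xi$, the method converges linearly to a local minimum from every point near the feasible set, provided that the step sizes satisfy one explicit inequality. This inequality is sharp. For continuous dynamics with only input constraints, a smaller step gives convergence from every initial point. For the exceptional $b$, the iterates settle near a generalized KKT point, which need not be a local minimum.

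## 1. Introduction

Hybrid model predictive control (MPC) is attractive for systems that switch between modes, such as power converters and vehicles. Its standard formulation is a mixed-integer program [2], which is often too expensive for embedded hardware. Operator splitting is an alternative, since an iteration needs only matrix-vector products and projections onto small polyhedra.

Frick et al. [1] designed such a method whose fixed points always yield local minima. Their main result [1, Theorem 4.6] assumes (A1) the existence of a regular KKT point, (A2) non-degenerate multipliers, and (A3) a geometric condition on the union of polyhedra. It gives convergence, without a rate, from a neighborhood of almost every fixed point.

The closest general local theory is that of Bauschke and Noll [3] and Dao and Tam [4]. It shows that iterations of unions of averaged operators converge near fixed points at which the operator is single-valued. It does not cover local minima that have no fixed point. The global results for non-convex Douglas–Rachford splitting and ADMM in [5, 6] need one smooth term, whereas both terms here contain constraints. Alcantara and Lee [7] treat feasibility problems over unions of convex sets.

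Other guarantees rely on more expensive iterations. The augmented Lagrangian method of [8] uses an inner solver and yields generalized KKT points. For complementarity constraints, Nurkanović [9] analyzes sequential quadratic programming locally. Hu, Liu, Zeng and Zhang [10] obtain B-stationary accumulation points almost surely, also on degenerate instances, by solving linear programs on randomly sampled branches. We know of no earlier result that gives convergence to local minima, from the whole feasible set, for a single-loop splitting method with fixed parameters on this problem class.

### 1.1. Contribution

We write the method with a primal step $\beta$ and a dual step $\eta$. The algorithm of [1] is the case $\eta=2\beta<1$.

- **Local behavior without assumptions.** Theorem 4.2 covers the unchanged algorithm and every local minimum. It removes (A1)–(A3), gives an explicit neighborhood independent of $\xi$, and gives either a linear rate or the exact order of the error.
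- **Global convergence.** Theorem 4.5, our main result, replaces closeness to a fixed point by closeness to the feasible set. It holds for almost every $b$ when $\eta(\kappa^2/\beta+1/2)<1$, where $\kappa$ measures the angle between the constraints. Corollary 4.6 removes the restriction on the initial point for continuous dynamics.
- **Degenerate instances.** Theorem 4.8 describes the iterates for every $b$, without a constraint qualification.
- **Sharpness.** Theorem 4.5 fails for every triple $(\kappa,\beta,\eta)$ that violates the inequality. In general, neither the exceptional set of $b$ nor the restriction on the initial point can be removed.

Small dual steps are a known device for ADMM [11]. One of our Lyapunov functions uses a multiplier estimate, as in Fletcher's exact penalty [12]. The other two use a maximum over subspaces, an idea due to Vladimirov and Kleptsyn in the theory of polyhedral hysteresis. See [13] for that theory and [14] for a related boundedness theorem.

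### 1.2. Outline

Section 2 states the problem and Section 3 its optimality conditions. Section 4 presents the method and the convergence theorems, and Section 5 gives counterexamples. The appendix proves the auxiliary results.

### 1.3. Notation & elementary definitions

We write $\Pi_{\mathcal C}$ for the Euclidean projection onto a closed set, and $P_B$ for the orthogonal projector onto a subspace $B$. The regular and limiting normal cones [15] are $\hat{\mathcal N}_{\mathcal C}$ and $\mathcal N_{\mathcal C}$. Polyhedra are closed and convex, and $\operatorname{lin}F:=\operatorname{span}(F-F)$.

Positive constants $c,C$, and those in $O(\cdot)$, may depend on the problem and on $\beta,\eta$. They never depend on $\xi$ or on the iterates.

We use Hoffman's bound [16] in the following form. If finitely many polyhedra intersect, the distance to their intersection is at most a constant times the sum of the distances to them. If they do not intersect, that sum is bounded away from zero.

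## 2. Problem statement

We consider
$$
\min_{z\in\Omega}\ f(z):=\tfrac12z^\top Hz+h^\top z,\qquad \Omega:=\mathcal E\cap\mathcal Z\ne\emptyset. \tag{2.1}
$$
Here $H\succ0$, $\mathcal E=\{z\in\mathbb R^n: Az=b\}$ with $A$ of full row rank $m<n$, and $\mathcal Z=\bigcup_{i=1}^I\mathcal Z^i$. The polyhedra $\mathcal Z^i$ are the *components* of $\mathcal Z$, and those containing $z$ are *active* at $z$. A *face* is a non-empty face of a component, possibly the component itself.

Let $L=\ker A$, $P=P_L$, $Q=I-P$ and $H_L=PHP$. Let $\mu$ and $\Lambda$ be the smallest and largest eigenvalues of $H_L$ on $L$. Define
$$
g(z):=P\nabla f(\Pi_{\mathcal E}z),\qquad \varphi(s):=\big(\operatorname{dist}^2(s,\mathcal Z)+\operatorname{dist}^2(s,\mathcal E)\big)^{1/2}.
$$

The global results assume that $\Omega$ is bounded. This can always be arranged without changing the local minima: intersect $\mathcal Z$ with a box whose interior contains the minimizer of $f$ on each non-empty $\mathcal E\cap\mathcal Z^i$.

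### 2.1. Hybrid model predictive control

MPC problems with piecewise affine (PWA) dynamics, polyhedral constraints and strictly convex quadratic costs have the form (2.1) [1, Section 2.2]. The set $\mathcal Z$ is then a Cartesian product over the stages, so $\Pi_{\mathcal Z}$ is cheap to evaluate. We single out the subclass
$$
x_{k+1}=\psi_k(x_k,u_k)+b_k,\qquad u_k\in\mathcal U_k,\qquad k=1,\dots,N,\qquad x_1=\theta, \tag{2.2}
$$
where $\mathcal U_k$ is a non-empty polytope and $\psi_k$ is continuous and PWA on $\mathbb R^{n_x}\times\mathcal U_k$. With variables $z=(u_k,\hat x_{k+1},x_{k+1})_{k=1}^N$, it corresponds to
$$
\mathcal Z=\{z: u_k\in\mathcal U_k,\ \hat x_{k+1}=\psi_k(x_k,u_k)\ \forall k\},\qquad \mathcal E=\{z: x_{k+1}-\hat x_{k+1}=b_k\ \forall k\}.
$$
As in [1], the state cost is shared between the two copies of each state, so that $H\succ0$.

## 3. KKT conditions for Problem (2.1)

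### 3.1. Generalized & regular KKT points

A point $z\in\Omega$ is a *generalized KKT point* if $-g(z)\in P\mathcal N_{\mathcal Z}(z)$. It is a *regular KKT point* if $-g(z)\in P\hat{\mathcal N}_{\mathcal Z}(z)$. We recall that
$$
\hat{\mathcal N}_{\mathcal Z}(z)=\bigcap_{i\text{ active}}\mathcal N_{\mathcal Z^i}(z),\qquad \mathcal N_{\mathcal Z}(z)\subseteq\bigcup_{i\text{ active}}\mathcal N_{\mathcal Z^i}(z).
$$
By convexity, $z$ is a local minimum exactly when $-g(z)\in P\mathcal N_{\mathcal Z^i}(z)$ for every active $i$. Hence regular KKT points are local minima. Local minima are generalized KKT points [1, Lemma 3.1]. Every generalized KKT point minimizes $f$ on some $\mathcal E\cap\mathcal Z^i$, so the set $\Sigma$ of these points is finite.

### 3.2. Transversality

For $z\in\mathcal Z$, let $U(z)$ be the intersection of $\operatorname{lin}F$ over all faces $F\ni z$. Let $\varrho(z)>0$ be the minimum of $1$ and the distances from $z$ to the faces that do not contain it.

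We call $z\in\Omega$ *transversal* if $L+U(z)=\mathbb R^n$, that is, if $P$ is injective on $U(z)^\perp$. In that case $\kappa(z)\ge0$ denotes the least constant such that
$$
\|Qv\|\le\kappa(z)\|Pv\|\qquad\text{for all }v\in U(z)^\perp .
$$
Each $U(z)$ is the null space of a set of constraint rows. Thus $\kappa(z)$ has an upper bound that depends only on the constraint matrices, and not on $b$, $\theta$ or the cost.

Like the linear independence condition for complementarity constraints [17], transversality is generic.

**Proposition 3.1.** *Fix $A$ and $\mathcal Z$. For all $b$ outside a finite union of proper affine subspaces of $\mathbb R^m$, every feasible point is transversal.*

*Proof.* The set $z+U(z)$ is an intersection of affine hulls of faces, so there are finitely many such sets. If $z\in\Omega$ is not transversal, then $A(z+U(z))$ is a proper affine subspace containing $b$. ∎

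**Lemma 3.2 (Local geometry).** *Let $z\in\mathcal Z$.*

*(i) If $y\in\mathcal Z^i$ and $\|y-z\|<\varrho(z)$, then every face containing $y$ contains $z$. Every $v\in\mathcal N_{\mathcal Z^i}(y)$ is orthogonal to $y-z$ and to $U(z)$, and belongs to $\mathcal N_{\mathcal Z^i}(z)$.*

*(ii) If $y\in\mathcal Z$, $t\in U(z)$ and $\|y-z\|+\|t\|<\varrho(z)$, then $y+t\in\mathcal Z$.*

*(iii) There are $\delta_0,C>0$, depending only on $\mathcal E$ and $\mathcal Z$, with the following property. If $\varphi(s)\le\delta_0$, then every face that meets $\Pi_{\mathcal Z}(s)$ meets $\mathcal E$, and $\operatorname{dist}(s,\Omega)\le C\varphi(s)$.*

## 4. Solution method and theoretical guarantees

### 4.1. Fixed-point algorithm

Throughout, $\beta,\eta\in(0,1]$, $\xi>\Lambda$ and $\alpha:=1/\xi$. A *run* is any sequence generated from $s_0\in\mathbb R^n$ by
$$
\begin{aligned}
&y_j\in\Pi_{\mathcal Z}(s_j), && v_j=s_j-y_j,\\
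&r_j=Pv_j+\alpha g(y_j), && w_j=y_j-\Pi_{\mathcal E}y_j,\\
&s_{j+1}=s_j-\beta r_j-\eta w_j .
\end{aligned} \tag{4.1}
$$
Ties in the projection may be broken arbitrarily. A point $s$ is a *fixed point* if $r=w=0$ for some $y\in\Pi_{\mathcal Z}(s)$. Since $s-y\in\hat{\mathcal N}_{\mathcal Z}(y)$, such a $y$ is a regular KKT point.

A run *converges linearly to $z^\circ$* if
$$
\|s_j-s_\infty\|+\|y_j-z^\circ\|\le M(1-c/\xi)^j
$$
for a fixed point $s_\infty$ and a constant $M$ that may depend on the run.

Algorithm 1 of [1] computes the point $z\in\mathcal E$ with $g(z)=\xi P(z-s)$ and replaces $s$ by $s-\gamma W(z-y)$, where $\gamma\in(0,1)$. The matrix $W$ acts as $\frac12(I-\alpha H_L)$ on $L$ and as $-I$ on $L^\perp$. Since
$$
(I-\alpha H_L)P(z-y)=r,\qquad Q(z-y)=-w,
$$
that iteration is (4.1) with $\beta=\gamma/2$ and $\eta=\gamma$. Its termination quantity $\|z-y\|$ is at most $2\|r\|+\|w\|$ when $\xi\ge2\Lambda$.

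The local analysis uses the norm
$$
\|s\|_*^2:=\|Ps\|^2/\beta+\|Qs\|^2/\eta\ \ge\ \|s\|^2 .
$$
The weights are needed. Take $\mathcal E=\mathbb R\times\{0\}$, $\mathcal Z=\operatorname{span}\{(3,1)\}$, $f=\frac12\|\cdot\|^2$ and $\xi=10$. The linear map $s\mapsto s-W(z-y)$ sends $(1,-1)$ to the longer vector $(0.77,-1.2)$. So the Euclidean nonexpansiveness stated in [1, Lemma 4.5] can fail, and we do not use it.

In proofs we translate a feasible point to the origin. Then $\mathcal E=L$, $w=Qy$ and $g(y)=g(0)+H_Ly$. We put $p=Ps$ and $q=Qs=Qv+w$. The next iterate is $s^+$, and $\Delta$ denotes the change in one step.

### 4.2. Local convergence to local minima

For a local minimum $z^\circ$, define
$$
S_\xi:=\{z^\circ+v:\ v\in\hat{\mathcal N}_{\mathcal Z}(z^\circ),\ Pv=-\alpha g(z^\circ)\}.
$$
This set is non-empty exactly when $z^\circ$ is regular.

**Lemma 4.1.** *Let $z^\circ$ be a local minimum and $\varrho=\varrho(z^\circ)$. Every run has the following properties.*

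*(i) If $y_j$ lies in a component active at $z^\circ$, then $\|s_{j+1}-s^\circ\|_*\le\|s_j-s^\circ\|_*$ for all $s^\circ\in S_\xi$. If $z^\circ$ is regular and $y_j$ lies in such a component for all large $j$, the run converges linearly to $z^\circ$.*

*(ii) If $\|y_k-z^\circ\|<\varrho$ for all $k<j$, then $\|s_j-z^\circ\|_*^2\le\|s_0-z^\circ\|_*^2+C\alpha^2$. If $\|y_j-z^\circ\|<\varrho$ for all large $j$, then eventually $\|y_j-z^\circ\|+\|r_j\|+\|w_j\|\le C\alpha$.*

*(iii) If $z^\circ$ is not regular, then $\limsup_j\|y_j-z^\circ\|\ge c\alpha$.*

**Theorem 4.2 (Local convergence).** *Let $z^\circ$ be any local minimum of (2.1). For all sufficiently large $\xi$, every run with $\|s_0-z^\circ\|_*\le\varrho(z^\circ)/3$ behaves as follows.*

*(i) If $z^\circ$ is regular, the run converges linearly to $z^\circ$.*

*(ii) Otherwise, $c/\xi\le\limsup_j\|y_j-z^\circ\|\le C/\xi$, and eventually $\|r_j\|+\|w_j\|\le C/\xi$.*

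*Moreover, let $\xi>\Lambda$ be arbitrary and let $s^\circ$ be a fixed point with $\Pi_{\mathcal Z}(s^\circ)=\{z^\circ\}$. Then all runs starting close enough to $s^\circ$ converge linearly to $z^\circ$.*

*Proof.* We have $\|y_j-z^\circ\|\le2\|s_j-z^\circ\|$. For large $\xi$, induction with Lemma 4.1(ii) gives $\|s_j-z^\circ\|_*<\varrho/2$ and $\|y_j-z^\circ\|<\varrho$ for all $j$. Statements (i) and (ii) now follow from Lemmas 3.2(i) and 4.1.

For the last statement, note that $s^\circ\in S_\xi$. Every component inactive at $z^\circ$ is strictly farther from $s^\circ$ than $z^\circ$ is. The same holds at every point of a small $\|\cdot\|_*$-ball around $s^\circ$. By Lemma 4.1(i), this ball is invariant and runs in it converge linearly. ∎

The last statement contains the conclusion of [1, Theorem 4.6], whose proof discards all fixed points with a non-unique projection. Convergence to some fixed point in that statement can also be obtained from [4], once the weighted norm is identified. The rate and part (ii) need further arguments.

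### 4.3. Global convergence to local minima

The step-size condition is
$$
\eta\Big(\frac{\kappa^2}{\beta}+\frac12\Big)<1. \tag{4.2}
$$
It enters through the following lemma.

**Lemma 4.3 (Contraction).** *Let $Y$ be a subspace on which $\|Qv\|\le\kappa\|Pv\|$, and assume (4.2). Then the linear map*
$$
\mathcal M(v,q):=\big(v-P_Y(\beta Pv+\eta(q-Qv)),\ \ q-\eta(q-Qv)\big)
$$
*on $Y\times L^\perp$ has Euclidean operator norm less than one.*

*Proof.* Changing the sign of the second output preserves the norm. The resulting map is self-adjoint, because its bilinear form is
$$
\langle v,v'\rangle-\langle q,q'\rangle-\beta\langle Pv,Pv'\rangle+\eta\langle q-Qv,q'-Qv'\rangle .
$$
It suffices to show that, for $(v,q)\neq0$, the quadratic form lies strictly between $\pm(\|v\|^2+\|q\|^2)$. The lower bound is $2\|v\|^2-\beta\|Pv\|^2+\eta\|q-Qv\|^2>0$, which holds since $\beta\le1$. The upper bound is $\eta\|q-Qv\|^2<\beta\|Pv\|^2+2\|q\|^2$. Its right side is positive, so it follows from (4.2) and
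$$
\|q-Qv\|^2\le(\kappa\|Pv\|+\|q\|)^2\le\Big(\frac{\kappa^2}\beta+\frac12\Big)\big(\beta\|Pv\|^2+2\|q\|^2\big).\qquad∎
$$

Patching these contractions together gives a Lyapunov function.

**Lemma 4.4 (Lyapunov function).** *Let $\Gamma\subseteq\Omega$ be a compact set of transversal points with $\kappa(z)\le\kappa$, and assume (4.2). There are $\vartheta<1$ and $\delta_\Gamma>0$, the latter depending only on $\Gamma$ and $\mathcal Z$, such that the following holds for all large $\xi$. There is a function $V$ for which $\operatorname{dist}(s,\Gamma)\le\delta_\Gamma$ implies*
$$
\varphi(s^+)\le\vartheta\varphi(s)+C\alpha, \tag{4.3}
$$
$$
V(s^+)\le V(s)-c(\|r\|^2+\|w\|^2),\qquad |V(s)-2\alpha f(\Pi_{\mathcal E}s)|\le C(\varphi(s)^2+\alpha^2). \tag{4.4}
$$
*Every run that eventually stays within $\delta_\Gamma$ of $\Gamma$ converges linearly to a regular KKT point.*

**Theorem 4.5 (Global convergence).** *Let $\Omega$ be bounded and let all its points be transversal, as is the case for almost every $b$. Assume (4.2) with $\kappa=\max_{z\in\Omega}\kappa(z)$. There are $\bar\xi$ and $\delta>0$, the latter depending only on $\mathcal E$ and $\mathcal Z$, such that for all $\xi\ge\bar\xi$:*

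*(i) every run with $\varphi(s_0)\le\delta$ converges linearly to a local minimum $z^\circ$;*

*(ii) if $s_0$ is feasible, then $f(z^\circ)\le f(s_0)$.*

*Proof.* Apply Lemma 4.4 with $\Gamma=\Omega$. By Lemma 3.2(iii), we can choose $\delta\le\delta_0$ so that $\varphi(s)\le\delta$ implies $\operatorname{dist}(s,\Omega)\le\delta_\Omega$. By (4.3), the set $\{\varphi\le\delta\}$ is invariant once $C\alpha\le(1-\vartheta)\delta$. This proves (i).

Let $s_0$ be feasible. Then (4.3) gives $\varphi(s_j)=O(\alpha)$ for all $j$. Hence $\operatorname{dist}(s_j,\Omega)$, $\|s_j-y_j\|$ and $\|s_{j+1}-s_j\|$ are $O(\alpha)$, and (4.4) gives $f(p_j)\le f(s_0)+C\alpha$.

Put $\varrho=\varrho(z^\circ)$. Since $z^\circ$ minimizes $f$ on $\mathcal E\cap\mathcal Z^i$ for each active $i$,
$$
f(z)\ge f(z^\circ)+\tfrac\mu2\|z-z^\circ\|^2\qquad\text{for }z\in\Omega,\ \|z-z^\circ\|<\varrho .
$$
This settles the case $\|s_0-z^\circ\|<\varrho$. Otherwise the run passes within $O(\alpha)$ of a feasible $z$ with $\varrho/3\le\|z-z^\circ\|\le2\varrho/3$. Then $f(s_0)\ge f(z^\circ)+\mu\varrho^2/18-C\alpha$. There are finitely many local minima, so (ii) holds for large $\xi$. ∎

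Thus the limit is never worse than a feasible warm start. The steps of [1] satisfy (4.2) exactly when $\kappa^2<(2-\gamma)/4$. For any $\kappa$, the condition can be met by reducing $\eta$ alone, which leaves the fixed points unchanged.

**Corollary 4.6 (Continuous dynamics).** *Consider (2.2) and fix $\beta$. There is $\bar\eta>0$ such that the following holds for almost every $b$ and every $\eta\le\bar\eta$. There is $\bar\xi$ such that, for $\xi\ge\bar\xi$, every run from every $s_0\in\mathbb R^n$ converges linearly to a local minimum.*

### 4.4. Degenerate instances

Without transversality there may be no fixed point, and $q_j$ need not become small. The next lemma shows that $\varphi(s_j)$ nevertheless cannot drift.

Choose $\kappa_0$ so that, for every face $F$, each $w\in Q\operatorname{lin}F$ equals $Qt$ for some $t\in\operatorname{lin}F$ with $\|Pt\|\le\kappa_0\|w\|$.

**Lemma 4.7.** *Let $\Omega$ be bounded, $\eta\le\frac12$ and $32\eta\kappa_0^2\le\beta$. For large $\xi$, every run with $\varphi(s_0)\le\delta_0/2$ stays in $\{\varphi\le\delta_0\}$ and satisfies, at every step,*
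$$
\Delta(\varphi^2)+2\alpha\langle g(y),\Delta p\rangle\le-\tfrac\beta2\|r\|^2-\tfrac\eta2\|w\|^2+16\eta\kappa_0^2\alpha^2\|g(y)\|^2. \tag{4.5}
$$
*For all large $j$ and $k$,*
$$
\|Pv_j\|+\|r_j\|+\|w_j\|\le C\alpha,\qquad |\varphi(s_j)^2-\varphi(s_k)^2|\le C\alpha^2 .
$$

**Theorem 4.8 (Arbitrary $b$).** *Let $\Omega$ be bounded, and fix $\beta$ and $\varepsilon>0$. For all sufficiently small $\eta$, and then all sufficiently large $\xi$, the following holds. For every run with $\varphi(s_0)\le\delta_0/2$ there is a generalized KKT point $\bar z$ such that eventually*
$$
\|y_j-\bar z\|\le\varepsilon,\qquad \|r_j\|+\|w_j\|\le C/\xi .
$$
*If $\bar z$ is a local minimum, then eventually $\|y_j-\bar z\|\le C/\xi$. If $\bar z$ is regular or transversal, then it is a local minimum and the run converges linearly to it.*

*Proof.* Shrink $\varepsilon$ below the distances between points of $\Sigma$, below $\varrho(z)$ for $z\in\Sigma$, and below $\delta_{\{z\}}/2$ for transversal $z\in\Sigma$. We consider only indices for which the eventual bounds of Lemma 4.7 hold. In particular, $p_j-y_j$ and $\Delta p_j$ are $O(\alpha)$.

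*Step 1: residuals away from $\Sigma$.* For each $\tau>0$ there is $\sigma(\tau)>0$, independent of $\eta$ and $\xi$, such that
$$
y\in\mathcal Z,\quad v\in\hat{\mathcal N}_{\mathcal Z}(y),\quad \operatorname{dist}(y,\mathcal E)\le\sigma(\tau),\quad \|Pv+g(y)\|\le\sigma(\tau)
$$
together imply $\operatorname{dist}(y,\Sigma)<\tau/2$.

Indeed, otherwise Lemma 3.2(iii) gives a sequence of counterexamples, with tolerances tending to zero, that converges to some $z\in\Omega\setminus\Sigma$. There are finitely many regular normal cones, so we may assume that they all equal one polyhedral cone $\mathcal C\subseteq\mathcal N_{\mathcal Z}(z)$. Since $P\mathcal C$ is closed, $-g(z)\in P\mathcal C$, a contradiction.

Applying this to $v=\xi v_j$ gives, for large $\xi$,
$$
\operatorname{dist}(p_j,\Sigma)\ge\tau\quad\Longrightarrow\quad\|r_j\|\ge\sigma(\tau)\alpha. \tag{4.6}
$$

*Step 2: descent away from $\Sigma$.* Put $\sigma_1=\sigma(\varepsilon/4)$. Choose $\tau<\varepsilon/4$ so that $|f(p)-f(z)|\le\sigma_1\varepsilon/100$ whenever $z\in\Sigma$ and $\|p-z\|\le\tau$. Let $C_0=1+16\kappa_0^2\sup\|g(y)\|^2$, with the supremum over all projections $y$ of points of $\{\varphi\le\delta_0\}$. Take $\eta$ so small that $C_0\eta\le\beta\sigma(\tau)^2/4$.

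We have $\Delta f(p)=\langle g(y),\Delta p\rangle+O(\alpha^2)$. For large $\xi$, (4.5) and (4.6) therefore give
$$
\Delta(\varphi^2)+2\alpha\Delta f(p)\le-\tfrac\beta2\|r\|^2+C_0\eta\alpha^2\le-\tfrac\beta4\|r\|^2
$$
whenever $\operatorname{dist}(p,\Sigma)\ge\tau$. If this is so at the indices $j,\dots,k-1$, then
$$
f(p_k)\le f(p_j)+C\alpha-\frac1{8\alpha}\sum_{i=j}^{k-1}\|r_i\|\,\|\Delta p_i\|. \tag{4.7}
$$

*Step 3: excursions.* By (4.6), each term of the sum is at least $\beta\sigma(\tau)^2\alpha^2$. Since $f$ is bounded below, every excursion outside the $\tau$-neighborhood of $\Sigma$ is finite.

Suppose that an excursion starts near $z\in\Sigma$ and reaches distance $\varepsilon/2$ from $z$. It travels at least $\varepsilon/4-O(\alpha)$ at indices where $\|r_i\|\ge\sigma_1\alpha$. By (4.7), it lowers $f$ by at least $\sigma_1\varepsilon/32-O(\alpha)$. It thus ends near a point of $\Sigma$ with strictly smaller cost.

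All other excursions return to the neighborhood they left. Since $\Sigma$ is finite, eventually $\|p_j-\bar z\|\le\varepsilon/2$ for a single $\bar z\in\Sigma$, and so $\|y_j-\bar z\|\le3\varepsilon/4$.

*Step 4: the limit.* Lemma 4.1 gives the claims for local minima and regular points. If $\bar z$ is transversal, then $v_j\in U(\bar z)^\perp$ by Lemma 3.2(i), so $\|v_j\|\le C\|Pv_j\|=O(\alpha)$. For small $\eta$, Lemma 4.4 applies with $\Gamma=\{\bar z\}$. The run then converges linearly to a regular KKT point, which must be $\bar z$ by the choice of $\varepsilon$. ∎

## 5. Examples

### 5.1. The step-size condition is sharp

Let $(\kappa,\beta,\eta)$ violate (4.2), and let $\xi>1$. In $\mathbb R^3$, take
$$
\mathcal Z=\{z: z_2=|z_1|\le1\},\qquad\mathcal E=\{z:\kappa z_1+z_3=0\},\qquad f(z)=\tfrac12\|z\|^2-z_2,
$$
with one component for each sign of $z_1$. Every $U(z)$ contains $\mathbb Re_3$, with equality at the origin. Hence all feasible points are transversal and $\max_z\kappa(z)=\kappa$. The origin is a strict local *maximum* of $f$ on $\Omega$. Define
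$$
a=\frac{\beta(1-\alpha)}{2-\alpha\beta},\quad a'=\frac\eta{2-\eta},\quad\zeta=\frac{a'\kappa^2-a}{1+\kappa^2},\quad\nu=\frac{\alpha}{1+\alpha(1+\zeta)},\quad t=(1+\zeta)\nu .
$$
The failure of (4.2) means that $a'\kappa^2\ge\beta/2$. Since $a<\beta/2$, we get $\zeta>0$ and $0<\nu<t<1$. Consider
$$
s=\nu(a'Qe_1-aPe_1)+(t+\nu)e_2 .
$$
Its first two coordinates are $t-\nu$ and $t+\nu$. Its unique projection therefore has $y_1=y_2=t$, and $v=\nu(e_2-e_1)$. Using $\nu=\alpha(1-t)$, we find
$$
\beta r=-\beta\nu(1-\alpha+\alpha a)Pe_1=-2a\nu Pe_1,\qquad \eta w=\eta(1+a')\nu Qe_1=2a'\nu Qe_1 .
$$
Thus $s^+$ is the image of $s$ under the symmetry $(z_1,z_2,z_3)\mapsto(-z_1,z_2,-z_3)$ of the problem, and the run has period two. Since $\varphi(s)=O(1/\xi)$, the conclusion of Theorem 4.5 fails for every $\delta$ and $\bar\xi$. For the value $\gamma=1/2$ used in [1], this happens as soon as $\kappa^2\ge3/8$.

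### 5.2. The exceptional set is needed

Let $\mathcal E=\{z_3=0\}$ and $f(z)=\frac12\|z\|^2-z_1$. Let $\mathcal Z$ consist of the segments from $0$ to $(1,0,1)$, $(1,0,-1)$ and $(1,3,0)$. The only local minimum is $(0.1,0.3,0)$, and it is regular.

Let $\xi\ge4$ and $s=(p,0,q)$, with $0<p\le4\alpha$ and $|q|\le2\alpha$. Then $y=(t,0,\pm t)$, where $t=(p+|q|)/2\le3\alpha$ and the sign is that of $q$ (either sign if $q=0$). Hence
$$
p^+=(1-\beta)p+\beta(t+\alpha(1-t))\in(0,4\alpha],\qquad |q^+|=\big||q|-\eta t\big|\le2\alpha .
$$
The run from the feasible point $0$ enters this invariant set in one step. For all $\beta,\eta$ and all $\xi\ge4$, it stays within $O(1/\xi)$ of a point that is not a local minimum.

### 5.3. A restriction on the initial point is needed

Let $\mathcal E=\mathbb R\times\{0\}$, $\mathcal Z=(\{0\}\times[-1,1])\cup\{(4,1),(4,-1)\}$ and $f(z)=\frac12\|z\|^2-4z_1$. The only feasible point is the origin, and it is transversal. However, $\{4\}\times[-1,1]$ is invariant under (4.1) for all parameters.

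## 6. Conclusion

The method of [1] needs none of (A1)–(A3) to approach a nearby local minimum to accuracy $O(1/\xi)$, and it converges linearly when that minimum is regular. With a dual step below a sharp threshold, it converges to a local minimum from the whole feasible set for almost every $b$. The guarantees are asymptotic: we do not bound $\bar\xi$, or the number of iterations before linear convergence sets in, in terms of the input size.

## Appendix A. Auxiliary results and proofs

### A.1. Preliminaries

*Proof of Lemma 3.2.* (i) The first claim is the definition of $\varrho(z)$. Let $F$ be the face of $\mathcal Z^i$ with $y\in\operatorname{relint}F$. Then $v\perp\operatorname{lin}F$, and $\operatorname{lin}F$ contains $y-z$ and $U(z)$. Finally, $\langle v,x-z\rangle=\langle v,x-y\rangle\le0$ for $x\in\mathcal Z^i$.

(ii) Take $F$ as above, so that $t\in\operatorname{lin}F$. If the segment $[y,y+t]$ left $F$, it would meet a proper face $F'$ of $F$ at distance less than $\varrho(z)$ from $z$. Then $z\in F'$ and $t\in\operatorname{lin}F'$. This gives $y\in F\cap\operatorname{aff}F'=F'$, contradicting $y\in\operatorname{relint}F$.

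(iii) Each $y\in\Pi_{\mathcal Z}(s)$ satisfies $\operatorname{dist}(y,\mathcal E)\le\sqrt2\varphi(s)$. Apply Hoffman's bound to $\mathcal E$ and each of the finitely many faces. ∎

The next lemma turns a function that decreases up to an error $O(\alpha^2)$ into one that never increases.

**Lemma A.1 (Maximum over subspaces).** *Let $\mathcal B$ be a finite family of subspaces of a Euclidean space $X$, closed under intersection and containing $X$. For each $K>0$ there are numbers $\rho_B\ge0$, with $\rho_X=0$, such that the following holds for all $\alpha>0$. If $B$ attains the maximum in*
$$
\Theta(s):=\max_{B\in\mathcal B}\big(\|P_Bs\|^2+\alpha^2\rho_B^2\big),
$$
*then $\operatorname{dist}(s,B)\le\alpha\rho_B$, and every $B'\in\mathcal B$ with $\operatorname{dist}(s,B')<K\alpha(1+\rho_B^2)$ contains $B$. Moreover, $0\le\Theta(s)-\|s\|^2\le\alpha^2\max_B\rho_B^2$.*

*Proof.* Choose $\chi>0$ with $\operatorname{dist}(s,B\cap B')\le\chi(\operatorname{dist}(s,B)+\operatorname{dist}(s,B'))$ for all $s,B,B'$. Set
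$$
\rho_0=0,\qquad\rho_{k+1}=\rho_k+\chi\big(\rho_k+K(1+\rho_k^2)\big),\qquad\rho_B=\rho_{\operatorname{codim}B}.
$$
A maximizer $B$, of codimension $k$ say, minimizes $\operatorname{dist}^2(s,B)-\alpha^2\rho_B^2$. Comparison with $X$ gives $\operatorname{dist}(s,B)\le\alpha\rho_k$. If $B\not\subseteq B'$, comparison with $B\cap B'$ gives
$$
\operatorname{dist}(s,B\cap B')\ge\alpha(\rho_{k+1}^2-\rho_k^2)^{1/2}\ge\alpha(\rho_{k+1}-\rho_k).
$$
Hence $\operatorname{dist}(s,B')\ge K\alpha(1+\rho_k^2)$. The bounds on $\Theta$ follow from its definition. ∎

### A.2. Local convergence

In this subsection $z^\circ=0$ and $\bar g=g(0)$.

*Proof of Lemma 4.1(i).* Let $s^\circ\in S_\xi$ and $\tilde v=v-s^\circ$. Then $r=P\tilde v+\alpha H_Ly$. Monotonicity of the normal cone of a component containing $0$ and $y$ gives $\langle y,\tilde v\rangle\ge0$. Since $s-s^\circ=y+\tilde v$,
$$
\begin{aligned}
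\Delta\|s-s^\circ\|_*^2&=-2\langle s-s^\circ,r+w\rangle+\beta\|r\|^2+\eta\|w\|^2,\\
\langle s-s^\circ,r+w\rangle&=\langle y,\tilde v\rangle+\alpha\langle y,H_Ly\rangle+\|w\|^2+\|r\|^2-\alpha\langle H_Ly,r\rangle .
\end{aligned}
$$
As $\alpha\Lambda<1$, we have $\alpha\langle H_Ly,r\rangle\le\frac34\alpha\langle y,H_Ly\rangle+\frac13\|r\|^2$. Therefore
$$
\Delta\|s-s^\circ\|_*^2\le-\tfrac13\big(\alpha\mu\|y\|^2+\|r\|^2\big). \tag{A.1}
$$
This proves the first claim. Under the hypotheses of the second, it gives $y_j\to0$.

The rate comes from the nearest-point rule. Suppose that $\|y\|<\varrho$, and let $y^i=\Pi_{\mathcal Z^i}(s)$ for a component active at $0$. Since $\langle y,v\rangle=0$ by Lemma 3.2(i),
$$
\|y\|^2+\|v\|^2=\|s\|^2\ge\|y^i\|^2+\|s-y^i\|^2\ge\|y^i\|^2+\|v\|^2 .
$$
Thus $\|y^i\|\le\|y\|<\varrho$, and Lemma 3.2(i) gives $s-y^i\in\mathcal N_{\mathcal Z^i}(0)$. Together with the definition of $r$, this yields
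$$
\operatorname{dist}(s,\mathcal N_{\mathcal Z^i}(0))\le\|y\|\ \text{ for all active }i,\qquad Ps+\alpha\bar g=r+(I-\alpha H_L)Py. \tag{A.2}
$$
Hoffman's bound now gives $\operatorname{dist}(s,S_\xi)\le C(\|y\|+\|r\|)$. The constant is independent of $\xi$ by scaling. By (A.1), the distance $\operatorname{dist}_*(s_j,S_\xi)$ in the weighted norm eventually contracts by a factor $1-c\alpha$ at each step.

For large $j$ and $k\ge j$, the first claim gives $\|s_k-s_j\|_*\le2\operatorname{dist}_*(s_j,S_\xi)$. So $s_j$ converges linearly to some $s_\infty\in S_\xi$. Each active component projects $s_\infty$ to $0$, so $\|y_j\|\le\|s_j-s_\infty\|$. Since $\Pi_{\mathcal Z}$ has a closed graph, $s_\infty$ is a fixed point. ∎

*Proof of Lemma 4.1(ii).* Consider a step with $\|y\|<\varrho$, and choose a face $F$ with $y\in\operatorname{relint}F$. Then $0\in F$, $y\in\operatorname{lin}F$ and $v\perp\operatorname{lin}F$. Put
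$$
D=|\langle\bar g,y\rangle|+\|r\|+\|w\| .
$$
We have $\langle s,r+w\rangle=\alpha\langle y,g(y)\rangle+\|w\|^2+\|r\|^2-\alpha\langle g(y),r\rangle$, and $g(y)$ is bounded. Hence
$$
\Delta\|s\|_*^2\le-2\alpha\langle\bar g,y\rangle-\|r\|^2-\|w\|^2+C\alpha\|r\| .
$$
By local minimality, we can fix $v^i\in\mathcal N_{\mathcal Z^i}(0)$ with $Pv^i=-\bar g$ for each active $i$. For a component containing $y$, the inequality $\langle v^i,y\rangle\le0$ gives $\langle\bar g,y\rangle\ge-C\|w\|$. Thus $\langle\bar g,y\rangle\ge|\langle\bar g,y\rangle|-2C\|w\|$. Completing squares gives
$$
\|s^+\|_*^2\le\|s\|_*^2-\alpha D+C_1\alpha^2. \tag{A.3}
$$

Define
$$
B_F=(\operatorname{lin}F\cap L\cap\bar g^\perp)\oplus((\operatorname{lin}F)^\perp\cap L^\perp).
$$
This is the kernel of the linear map $y+v\mapsto(\langle\bar g,y\rangle,Qy,Pv)$ on $\operatorname{lin}F\oplus(\operatorname{lin}F)^\perp$. Since $\|Pv\|\le\|r\|+C\alpha$ and $\|\Delta s\|\le D$, we get
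$$
\operatorname{dist}_*(s^+,B_F)\le C_2(D+\alpha). \tag{A.4}
$$
Also, $\Delta s+\alpha\beta H_Ly=-\beta(Pv+\alpha\bar g)-\eta w$ is orthogonal to $B_F$.

Let $\mathcal B$ consist of $\mathbb R^n$, $L^\perp$, the spaces $B_F$ for all faces $F\ni0$, and all their intersections. Each member splits along $L\oplus L^\perp$, so its orthogonal complement is the same for both inner products. Apply Lemma A.1 in the norm $\|\cdot\|_*$, with $K$ to be chosen large. Let $B$ be a maximizer at $s^+$, and put $\omega=\alpha(1+\rho_B^2)$.

If $D\ge(C_1+1)\omega$, then (A.3) gives
$$
\Theta(s^+)\le\|s^+\|_*^2+\alpha^2\rho_B^2\le\Theta(s)-\alpha^2 .
$$
Otherwise, (A.4) gives $B\subseteq B_F$, provided that $K>C_2(C_1+2)$. With $d=PP_Bs^+$, we obtain
$$
\Theta(s^+)-\Theta(s)\le\|P_Bs^+\|_*^2-\|P_Bs\|_*^2\le2\langle P_Bs^+,\Delta s\rangle_*=-2\alpha\langle d,H_Ly\rangle .
$$
Moreover, $\|Py-d\|\le\|Pv\|+\|r\|+\alpha\rho_B\le C_3\omega$, with $C_3$ independent of $K$. There are two subcases.

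- If $B\not\subseteq L^\perp$, then Lemma A.1 gives $\|Ps^+\|\ge K\sqrt\beta\,\omega$, so $\|d\|\ge(K\sqrt\beta-1)\omega$. For large $K$, we have $\langle d,H_Ly\rangle\ge\|d\|(\mu\|d\|-\Lambda C_3\omega)\ge\omega^2$. Thus $\Theta$ decreases by at least $2\alpha^3$.
- If $B\subseteq L^\perp$, then $d=0$. Thus $\Theta$ does not increase, and $\|y\|+\|r\|+\|w\|\le C\alpha$.

In all cases $\Theta(s^+)\le\Theta(s)$, which proves the first claim. Since $\Theta\ge0$, all but finitely many steps of a tail with $\|y_j\|<\varrho$ fall into the last subcase. This proves the second claim. ∎

*Proof of Lemma 4.1(iii).* We may assume that $e:=\limsup\|y_j\|<\varrho$. The derivation of (A.2) did not use regularity, and it gives
$$
p^++\alpha\bar g=(1-\beta)(p+\alpha\bar g)+\beta(I-\alpha H_L)Py .
$$
Hence $\limsup\|p_j+\alpha\bar g\|\le e$. By (A.2), the points $\xi s_j$ are asymptotically within $\xi e$ of $\{s:Ps=-\bar g\}$ and of every active cone $\mathcal N_{\mathcal Z^i}(0)$. These polyhedra have no common point, because $0$ is not regular. Hoffman's bound gives $\xi e\ge c$. ∎

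### A.3. Global convergence

*Proof of Lemma 4.4.* Cover $\Gamma$ by finitely many balls with centers $z_l\in\Gamma$ and radii $\varrho_l/10$, where $\varrho_l=\varrho(z_l)$. Put $\delta_\Gamma=\min_l\varrho_l/10$. Choose Lipschitz functions $\chi_l\ge0$ on $L$, supported within $3\varrho_l/10$ of $z_l$, that sum to one within $\delta_\Gamma$ of $\Gamma$.

*Step 1: contraction.* Let $\operatorname{dist}(s,\Gamma)\le\delta_\Gamma$. Then $\|v\|,\|q\|\le\delta_\Gamma$ and $\sum_l\chi_l(p)=1$. Fix $l$ with $\chi_l(p)>0$, and write $U=U(z_l)$, $Y=U^\perp$ and $g=g(y)$. For small $\alpha$,
$$
\|y-z_l\|\le\varrho_l/2,\qquad\|\Delta s\|\le3\delta_\Gamma+C\alpha<\varrho_l/2 .
$$
Lemma 3.2 gives $v\in Y$ and $y+P_U\Delta s\in\mathcal Z$. Thus $\operatorname{dist}(s^+,\mathcal Z)\le\|v'\|$, where $v'=v+P_Y\Delta s$. Since $w=q-Qv$,
$$
(v',q^+)=\mathcal M(v,q)-(\alpha\beta P_Yg,0).
$$
Lemma 4.3 gives (4.3), with $\vartheta$ the largest norm of the finitely many maps $\mathcal M$.

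*Step 2: a multiplier estimate.* The orthogonal complement of $PY$ in $L$ is $L\cap U$, and $P$ is injective on $Y$. So there is a unique decomposition $g=P\lambda+t$ with $\lambda\in Y$ and $t\in L\cap U$. Define the linear map $J_l:L\to L^\perp$ by $J_lg=Q\lambda$, and put $\bar q_l=-\alpha J_lg$. Then
$$
r=P(v+\alpha\lambda)+\alpha t,\qquad w=(q-\bar q_l)-Q(v+\alpha\lambda). \tag{A.5}
$$
Since $P_Yt=0$, it follows that
$$
(v'+\alpha\lambda,\ q^+-\bar q_l)=\mathcal M(v+\alpha\lambda,\ q-\bar q_l).
$$
We take squared norms. Since $\langle t,r\rangle=\alpha\|t\|^2$, we have
$$
\alpha\langle\lambda,v'-v\rangle=\alpha\langle\lambda,\Delta s\rangle=\alpha\langle g,\Delta p\rangle+\beta\alpha^2\|t\|^2-\langle\bar q_l,\Delta q\rangle .
$$
Consequently,
$$
\begin{aligned}
\Delta(\varphi^2)+2\alpha\langle g,\Delta p\rangle-4\langle\bar q_l,\Delta q\rangle
&\le-(1-\vartheta^2)\big(\|v+\alpha\lambda\|^2+\|q-\bar q_l\|^2\big)-2\beta\alpha^2\|t\|^2\\
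&\le-c\big(\|r\|^2+\|w\|^2+\|q-\bar q_l\|^2\big),
\end{aligned}
$$
where the last step uses (A.5).

Let $J(p)=\sum_l\chi_l(p)J_l$, $\bar q=-\alpha J(p)g$ and $R^2=\|r\|^2+\|w\|^2+\|q-\bar q\|^2$. Averaging with the weights $\chi_l(p)$ and using convexity of the squared norm gives
$$
\Delta(\varphi^2)+2\alpha\langle g,\Delta p\rangle-4\langle\bar q,\Delta q\rangle\le-cR^2. \tag{A.6}
$$

*Step 3: the function $V$.* For $p\in L$, define
$$
G(p)=(I-\alpha H_L)^{-1}g(p),\qquad \ell(p)=f(p)+\tfrac\alpha2\langle g(p),G(p)\rangle,\qquad \hat q(p)=-\alpha J(p)G(p),
$$
and set
$$
V(s)=\varphi(s)^2-2\|q\|^2+2\|q-\hat q(p)\|^2+2\alpha\ell(p).
$$
The second bound in (4.4) is immediate. The gradient of $\ell$ on $L$ is $G$. From $g(y)=g(p)-H_L(r-\alpha g(y))$ we get
$$
g(y)-G(p)=-(I-\alpha H_L)^{-1}H_Lr. \tag{A.7}
$$
All points involved lie in a fixed bounded set, and $\Delta p=-\beta r$. Hence
$$
\|\hat q(p)-\bar q\|+\|\hat q(p^+)-\hat q(p)\|\le C\alpha\|r\|,\qquad|\Delta\ell-\langle g,\Delta p\rangle|\le C\|r\|^2 .
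$$
Now
$$
\Delta V=\Delta(\varphi^2)+2\alpha\Delta\ell-4\langle\hat q(p),\Delta q\rangle+2\big(\|q^+-\hat q(p^+)\|^2-\|q^+-\hat q(p)\|^2\big).
$$
Since $\|q^+-\hat q(p)\|\le CR$, this differs from the left side of (A.6) by at most $C\alpha R^2$. For small $\alpha$, the first bound in (4.4) follows.

*Step 4: convergence.* Suppose that a run eventually stays within $\delta_\Gamma$ of $\Gamma$. It is bounded, and (4.4) gives $r_j,w_j\to0$. Every cluster point of $(y_j)$ is therefore a regular KKT point.

The identity $y=p-r+\alpha g(y)+w$ and (A.7) give $y_{j+1}-y_j\to0$. Since $\Sigma$ is finite, $y_j$ converges to a single regular KKT point. Lemma 4.1(i) gives the rate. ∎

### A.4. Degenerate instances and continuous dynamics

Both remaining proofs use a one-step estimate. Suppose that, for some constant $\kappa'$,
$$
\eta\le\tfrac12,\qquad32\eta\kappa'^2\le\beta,\qquad|\langle Qv,w\rangle|\le\kappa'\|Pv\|\|w\|. \tag{A.8}
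$$
Expanding $\varphi(s^+)^2\le\|v+\Delta s\|^2+\|q^+\|^2$ gives
$$
\Delta(\varphi^2)+2\alpha\langle g(y),\Delta p\rangle\le-\beta(2-\beta)\|r\|^2-2\eta(1-\eta)\|w\|^2-4\eta\langle Qv,w\rangle .
$$
The last term is at most $\frac\eta2\|w\|^2+16\eta\kappa'^2(\|r\|^2+\alpha^2\|g(y)\|^2)$. This proves (4.5) with $\kappa'$ in place of $\kappa_0$. Young's inequality then gives
$$
\Delta(\varphi^2)\le-cD^2+C\alpha^2\|g(y)\|^2,\qquad\text{where now }D^2:=\|Pv\|^2+\|w\|^2. \tag{A.9}
$$

*Proof of Lemma 4.7.* Consider a step with $\varphi(s)\le\delta_0$, and a face $F$ with $y\in\operatorname{relint}F$. By Lemma 3.2(iii), $g(y)$ is bounded and $F$ meets $\mathcal E$. Hence $w\in Q\operatorname{lin}F$.

Let $B_F=L^\perp\cap(\operatorname{lin}F)^\perp$, the orthogonal complement of $Q\operatorname{lin}F$ in $L^\perp$. Since $v\perp\operatorname{lin}F$, the choice of $\kappa_0$ gives $|\langle Qv,w'\rangle|\le\kappa_0\|Pv\|\|w'\|$ for all $w'\in Q\operatorname{lin}F$. So (A.8) holds with $\kappa'=\kappa_0$, which proves (4.5). As $q^+=Qv+(1-\eta)w$, we also have
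$$
\operatorname{dist}(q^+,B_F)\le(1+\kappa_0)D,\qquad\Delta q\perp B_F. \tag{A.10}
$$

Put $a=\varphi(s)^2/2$. Direct expansion gives
$$
\begin{aligned}
\|q^+\|^2&=(1-2\eta)\|q\|^2+2\eta a-\eta\|Pv\|^2-\eta(1-\eta)\|w\|^2,\\
2a-2\|q\|^2&=\|Pv\|^2-\|w\|^2-2\langle Qv,w\rangle .
\end{aligned}
$$
Together with (A.9), these identities imply
$$
a^+\le a-c_1D^2+C\alpha^2,\qquad\|q^+\|^2\le\max\{a,\|q\|^2\}-c_1D^2,\qquad|a-\|q\|^2|\le CD^2. \tag{A.11}
$$
If $a^+>a$, then $D=O(\alpha)$. Hence in all cases $a^+\le\max\{a,\|q\|^2+C_4\alpha^2\}$.

Apply Lemma A.1 in $L^\perp$, with large $K$, to the family generated by the spaces $B_F$. Define
$$
\Psi(s)=\max\{a-C_4\alpha^2,\ \Theta(q)\}.
$$
We claim that $\Psi(s^+)\le\Psi(s)$. We already know that $a^+-C_4\alpha^2\le\Psi(s)$. Let $B$ be a maximizer for $\Theta(q^+)$.

- If $c_1D^2\ge(C_4+\rho_B^2)\alpha^2$, then (A.11) gives $\Theta(q^+)\le\|q^+\|^2+\alpha^2\rho_B^2\le\Psi(s)$.
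- Otherwise, (A.10) gives $\operatorname{dist}(q^+,B_F)<K\alpha(1+\rho_B^2)$, provided that $K$ is large in terms of $c_1,C_4,\kappa_0$. Then $B\subseteq B_F$, so $P_Bq^+=P_Bq$ and $\Theta(q^+)\le\Theta(q)$.

This proves the claim. Now $\Psi=\max\{a,\|q\|^2\}+O(\alpha^2)$. By induction, $a_j\le\delta_0^2/4+C\alpha^2\le\delta_0^2/2$, so the run stays in $\{\varphi\le\delta_0\}$.

The sequence $\Psi(s_j)$ is non-negative and non-increasing, so it converges. By (A.11), $\Delta\Psi\le-c_1D^2+C\alpha^2$. Hence eventually $D_j=O(\alpha)$, and then $a_j=\Psi(s_j)+O(\alpha^2)$. Both remaining bounds follow. ∎

*Proof of Corollary 4.6.* The maps $\psi_k$ have a common Lipschitz constant $C_\psi$. Let $v\in\hat{\mathcal N}_{\mathcal Z}(y)$. Within $\mathcal Z$ we may move $x_k$ in the direction $v_{x_k}$, adjusting only $\hat x_{k+1}$. The variable $x_{N+1}$ is free. Therefore
$$
\|v_{x_k}\|\le C_\psi\|v_{\hat x_{k+1}}\|\quad(2\le k\le N),\qquad v_{x_{N+1}}=0 .
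$$
The vectors $v_{u_k}$ and $v_{x_k}+v_{\hat x_k}$ have norm at most $\sqrt2\|Pv\|$. Backward recursion gives $\|v\|\le\kappa'\|Pv\|$, with $\kappa'$ depending only on $C_\psi$ and $N$.

Choose $\bar\eta$ so that (A.8) holds for this $\kappa'$, and (4.2) holds for the bound on $\kappa$ from Section 3.2. Neither constant depends on $b$. Then (A.9) holds at every $s\in\mathbb R^n$, and $\varphi(s)\le CD$ because $q=Qv+w$.

Since the inputs are bounded, forward recursion gives $\|y\|\le C(1+\operatorname{dist}(y,\mathcal E))$ for $y\in\mathcal Z$. Thus $\Omega$ is bounded and $\|g(y)\|\le C(1+\varphi(s))$. For large $\xi$, (A.9) becomes
$$
\varphi(s^+)^2\le(1-c)\varphi(s)^2+C\alpha^2\qquad\text{for all }s\in\mathbb R^n .
$$
For $b$ as in Proposition 3.1 and large $\xi$, every run therefore enters the set $\{\varphi\le\delta\}$ of Theorem 4.5. ∎
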